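# Optimal conditions for Widom's coefficient and trace formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sobolev bounded Widom's coefficient $\mathcal B(a;f)$, as a principal value, for test functions with a singularity of type $|t-x_0|^\gamma$ and symbols $a\in W^{N,p}_{\rm loc}$ with $N\ge\gamma^{-1}+p^{-1}$. We replace this hypothesis by a necessary and sufficient one. The integral converges absolutely for all such $f$ if and only if $\operatorname{sgn}(a-x_0)|a-x_0|^{\gamma/2}\in\dot H^{1/2}$. For bounded symbols, the same condition is necessary and sufficient for Widom's trace formula. We also find the exact range of $(N,p)$ in Sobolev's inequality, and we weaken Peller's hypothesis $f\in B^2_{\infty,1}$ to $f''\in L^\infty$.

## 1. Introduction

For a function $u$ on $\mathbb R$ write
$$\Delta u=u(\xi)-u(\eta),\qquad d\nu=\frac{d\xi\,d\eta}{|\xi-\eta|^2},\qquad [u]^2=\iint|\Delta u|^2\,d\nu .$$
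Let $\operatorname{Op}(u)$ be the Fourier multiplier with bounded symbol $u$. Let $W_\Lambda(u)$ be its compression to $L^2(\Lambda)$, where $\Lambda$ always denotes a half-line or a bounded interval. The symbol $a$ is always real and measurable, and $f(a)$ means $f\circ a$. Put
$$D_\Lambda(a;f)=f(W_\Lambda(a))-W_\Lambda(f(a)),$$
$$U(s,t;f)=\int_0^1\frac{f((1-\theta)s+\theta t)-(1-\theta)f(s)-\theta f(t)}{\theta(1-\theta)}\,d\theta,$$
$$\mathcal B(a;f)=\frac1{8\pi^2}\iint U(a(\xi),a(\eta);f)\,d\nu .$$
This coefficient appears in Widom's trace formula and in the associated Szegő limit:
$$\operatorname{tr}D_{\mathbb R_+}(a;f)=\mathcal B(a;f),\qquad \lim_{L\to\infty}\operatorname{tr}D_{(0,L)}(a;f)=2\mathcal B(a;f).\tag{1.1}$$

Fix $x_0\in\mathbb R$ and $0<\gamma<2$, and set
$$\|f\|_{\gamma,n}=\max_{0\le k\le n}\ \sup_{t\ne x_0}|t-x_0|^{k-\gamma}|f^{(k)}(t)| .$$
Sobolev's class $\mathcal F_\gamma$ is the Banach space of complex functions $f\in C(\mathbb R)\cap C^2(\mathbb R\setminus\{x_0\})$ with $\|f\|_\gamma:=\|f\|_{\gamma,2}<\infty$. Constants in $\lesssim$ and $\asymp$ depend at most on $\gamma,N,p$. The Schatten classes are denoted by $S_p$.

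### Previous results

**Smooth test functions.** Widom [W, Theorem 1(a)] proved that $D_{\mathbb R_+}(a;f)\in S_1$ and that the first formula in (1.1) holds if $a$ is bounded, $[a]<\infty$, and $f$ is analytic near the closed convex hull of the range of $a$. We use this theorem for polynomials only. Peller [P1] extended it to $f\in B^2_{\infty,1}$, which is the weakest hypothesis I have found in the literature for this class of symbols.

**The coefficient for singular test functions.** Let $\gamma\le1$, $1<p\le\infty$, $N\ge\gamma^{-1}+p^{-1}$ and $a\in W^{N,p}_{\rm loc}$. The main theorem of Sobolev [S1] states that
$$|\mathcal B(a;f)|\lesssim\|f\|_{\gamma,1}\,J(a)+\|f\|_\gamma\sum_{n\in\mathbb Z}\max_{1\le k\le N}\|a^{(k)}\|_{L^p(n,n+1)}^\gamma,\tag{1.2}$$
where
$$J(a)=\iint_{|\xi-\eta|>1}|\Delta a|^\gamma\,d\nu .$$
There $\mathcal B$ is a principal value at $\xi=\eta$, and it exists when the right side is finite.

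**Operators for singular test functions.** Leschke, Sobolev and Spitzer [LSS] proved formulas of type (1.1) for singular $f$ and smooth decaying symbols. Sobolev [S2] treated smooth symbols in higher dimensions.

For $\gamma<1$, Huang, Sukochev and Zanin [HSZ], extending work of Sobolev and Ricard, proved
$$\|f(X)-f(Y)\|_{S_1}\lesssim\|f\|_{\gamma,n}\|X-Y\|_{S_\gamma}^\gamma$$
for self-adjoint $X,Y$ and a suitable $n$. Combined with the Peller–Semmes description of Hankel operators in $S_\gamma$ [P2, Chapter 6], this gives $D_{\mathbb R_+}(a;f)\in S_1$ for bounded $a\in\dot B^{1/\gamma}_{\gamma,\gamma}$.

For singular $f$, all of these are sufficient conditions only.

### New results

Define
$$\phi(t)=\operatorname{sgn}(t)|t|^{\gamma/2},\qquad \mathcal E(a)=[\phi(a-x_0)]^2 .$$

**Theorem 1 (the exact condition).** *Let $0<\gamma<2$.*

*(a) For every $a$,*
$$\sup_{\|f\|_\gamma\le1}\iint|U(a(\xi),a(\eta);f)|\,d\nu\asymp\mathcal E(a).$$
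*The integral is finite for every $f\in\mathcal F_\gamma$ if and only if $\mathcal E(a)<\infty$. If $a\ge x_0$ and $\gamma\neq1$, then $|\mathcal B(a;|\cdot-x_0|^\gamma)|\asymp\mathcal E(a)$.*

*(b) Let $a$ be bounded. Then $D_{\mathbb R_+}(a;f)\in S_1$ for every $f\in\mathcal F_\gamma$ if and only if $\mathcal E(a)<\infty$. In that case both formulas (1.1) hold for every $f\in\mathcal F_\gamma$, and*
$$\sup_{\|f\|_\gamma\le1}\|D_{\mathbb R_+}(a;f)\|_{S_1}\asymp\mathcal E(a).$$
*The upper bound holds for $D_\Lambda$, uniformly in $\Lambda$.*

For example, if $a\ge x_0+1$ is bounded, the condition is just $[a]<\infty$. This asks for half a derivative, whereas the earlier conditions for $\mathcal F_\gamma$ ask for at least $1/\gamma$ derivatives.

The next result bounds $\mathcal E(a)$ uniformly in $x_0$. Fix any integer $N\ge1$, and let $\mathcal P$ be the space of real polynomials of degree less than $N$. Write $\langle\cdot\rangle_I$ for the mean over an interval $I$, and put
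$$E_I=\min_{q\in\mathcal P}\langle|a-q|^2\rangle_I^{1/2},\qquad a^\sharp(\xi)=\sup_{I\ni\xi,\ |I|\le1}|I|^{-1/\gamma}E_I .$$
Maximal functions of this kind were studied by DeVore and Sharpley [DS].

**Theorem 2 (optimal smoothness).** *(a) For $0<\gamma<2$ and $a\in L^2_{\rm loc}$,*
$$\sup_{x_0}\mathcal E(a)\lesssim J(a)+\int(a^\sharp)^\gamma\,d\xi .$$

*(b) Let $0<\gamma\le1$ and $1\le p\le\infty$. Sobolev's inequality (1.2) holds if and only if*
$$N\ge\gamma^{-1}\quad\text{and}\quad(N,p)\ne(1,1).$$
*In this range it holds with $|U|$ in place of $U$, so no principal value is needed. Moreover,*
$$\sup_{x_0}\mathcal E(a)\lesssim J(a)+\sum_n\|a^{(N)}\|^\gamma_{L^p(n,n+1)}.$$
*Outside this range, the principal value is infinite for some compactly supported $a\in W^{N,p}$ and some $f\in\mathcal F_\gamma$, with $x_0=0$.*

Related estimates for fractional powers of functions appear in [GG] and [M].

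Theorem 1(b) depends on the following improvement of Peller's theorem for bounded symbols.

**Theorem 3 (bounded second derivative).** *Let $a$ be bounded, $[a]<\infty$ and $f''\in L^\infty$. Then*
$$\|D_\Lambda(a;f)\|_{S_1}\le C\|f''\|_\infty[a]^2\tag{1.3}$$
*with an absolute constant $C$, and (1.1) holds.*

*Conversely, suppose that $f$ is continuous and $\|D_{\mathbb R_+}(a;f)\|_{S_1}\le K[a]^2$ for all such $a$. Then $\|f''\|_\infty\le16\pi^2K$.*

The corresponding trace class statement for general Hilbert–Schmidt perturbations is false [CLPST], so the proof has to use the convolution structure.

From now on $x_0=0$. This loses no generality, since we can translate $a$ and $f$.

## 2. Proof of Theorem 1(a)

Let $m=\max(|s|,|t|)>0$. The function $(1-\phi(t))/(1-t)$ extends to a positive continuous function on $[-1,1]$. By homogeneity and oddness,
$$|\phi(s)-\phi(t)|^2\asymp m^{\gamma-2}|s-t|^2 .\tag{2.1}$$
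Since $|s-t|\le 2m$, it follows that
$$|\phi(s)-\phi(t)|^2\lesssim|s-t|^r|t|^{\gamma-r}\qquad(\gamma\le r\le2).\tag{2.2}$$

**Upper bound.** Put $\kappa=\min(\gamma,1)$. On $[-m,m]$ the function $f$ is $\kappa$-Hölder with constant $\lesssim\|f\|_{\gamma,1}m^{\gamma-\kappa}$. Hence the numerator in the definition of $U$ is at most
$$C\|f\|_{\gamma,1}\,m^{\gamma-\kappa}|s-t|^\kappa\min(\theta,1-\theta)^\kappa\tag{2.3}$$
in absolute value. We use this when $|s-t|>m/2$. When $|s-t|\le m/2$, we use $|U|\le\frac12|s-t|^2\sup_{[s,t]}|f''|$. In both cases (2.1) gives
$$|U(s,t;f)|\lesssim\|f\|_\gamma|\phi(s)-\phi(t)|^2 .\tag{2.4}$$

**Lower bound.** Let $f_z(t)=t_+^z$ for $\operatorname{Re}z>0$. The quotient $U(1,t;f_z)/(1-t)^2$ is analytic in $z$. It is continuous in $t\in[-1,1]$, with value $-z(z-1)/2$ at $t=1$. For $z=2$ it is strictly negative, by convexity. So for each $t$ it is nonzero at some $z$ with $\operatorname{Re}z=\gamma$.

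By compactness, finitely many such $z$ suffice for all $t\in[-1,1]$. The functions $f_z(\pm\,\cdot)$ for these $z$ form a finite family $\mathcal G\subset\mathcal F_\gamma$. By homogeneity and (2.1),
$$\sum_{f\in\mathcal G}|U(s,t;f)|\gtrsim|\phi(s)-\phi(t)|^2 .$$
Integrating this inequality and (2.4) proves the first two assertions.

For $f(t)=|t|^\gamma$ with $\gamma\ne1$, the same quotient has constant sign and no zero on $[0,1]$, by strict convexity or concavity. This gives the last assertion. ∎

## 3. Proof of Theorem 2

Put $u=\phi(a)$ and $J_0(a)=\iint_{|\xi-\eta|<1}|\Delta a|^\gamma\,d\xi\,d\eta$. We prove the local inequality
$$\iint_{|\xi-\eta|<1}|\Delta u|^2\,d\nu\lesssim J_0(a)+\int(a^\sharp)^\gamma .\tag{3.1}$$

This implies part (a). Indeed, (2.2) bounds the integral over $|\xi-\eta|>1$ by $CJ(a)$. Also $J_0(a)\lesssim J(a)$: compare $a(\xi)$ and $a(\eta)$ with $a(\zeta)$, and average over $\zeta\in(\xi+2,\xi+3)$.

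The proof of (3.1) is a Campanato-type iteration, with the functions $\phi(q)$, $q\in\mathcal P$, as local models. Write
$$v_I(w)=|I|^{-2}\iint_{I\times I}|\Delta w|^2\,d\xi\,d\eta,\qquad b_I=\inf_{q\in\mathcal P}\langle|u-\phi(q)|^2\rangle_I .$$
Note that $v_I^{1/2}$ is a seminorm and that $v_I(w)\le2\langle|w|^2\rangle_I$.

**Step 1: decay for the models.** Split $I$ into $M$ equal intervals $I_j$. We claim that
$$\sum_jv_{I_j}(\phi(q))\lesssim M^{-\gamma/2}v_I(\phi(q))\qquad(q\in\mathcal P).\tag{3.2}$$
We may assume that $q$ is not constant. Let $m=\sup_I|q|$, $o=\operatorname{osc}_Iq$ and $d=m^{\gamma/2-1}o$.

Equivalence of norms on $\mathcal P$ modulo constants gives $v_I(q)\gtrsim o^2$ and $\operatorname{osc}_{I_j}q\lesssim o/M$. By (2.1), $v_I(\phi(q))\gtrsim d^2$ and $\operatorname{osc}_I\phi(q)\lesssim d$. Since $\phi(q)$ has at most $N$ intervals of monotonicity,
$$\sum_j\operatorname{osc}_{I_j}\phi(q)\lesssim d .$$

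Each term of this sum is $\lesssim M^{-\gamma/2}d$. If $o\le m/2$, this follows from (2.1), because $|q|\ge m/2$ on $I$. If $o>m/2$, it follows from (2.2) with $r=\gamma$. Since $v_{I_j}\le(\operatorname{osc}_{I_j})^2$, we obtain (3.2).

**Step 2: iteration.** Fix a large $M=M(\gamma,N)$. By (3.2) and the triangle inequality,
$$\sum_jv_{I_j}(u)\le\tfrac12v_I(u)+Cb_I .$$
Set
$$\Omega(t)=\frac1t\int v_{(x,x+t)}(u)\,dx=\frac1{t^3}\iint(t-|\xi-\eta|)_+|\Delta u|^2\,d\xi\,d\eta,$$
$$B(t)=\frac1t\int b_{(x,x+t)}\,dx .$$
Integration in $x$ gives $\Omega(t/M)\le\frac12\Omega(t)+CB(t)$. Iterate this from $t\in(1/M,1]$, sum, and integrate against $dt/t$:
$$\int_0^1\Omega(t)\frac{dt}t\lesssim\int_{1/M}^1\Omega(t)\frac{dt}t+\int_0^1B(t)\frac{dt}t .$$

The left side is at least $c\iint_{|\xi-\eta|<1/2}|\Delta u|^2d\nu$. By (2.2), the first term on the right is $\lesssim J_0(a)$, and so is the contribution of $1/2\le|\xi-\eta|<1$ to (3.1). It remains to prove
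$$\int_0^1B(t)\frac{dt}t\lesssim\int(a^\sharp)^\gamma .\tag{3.3}$$

**Step 3: the approximation error.** Let $|I|\le1$, and let $q_I$ attain the minimum defining $E_I$. For almost every $\xi\in I$,
$$E_I+|a(\xi)-q_I(\xi)|\le G(\xi):=Ca^\sharp(\xi)|I|^{1/\gamma}.\tag{3.4}$$
This is the usual telescoping argument [DS]. If $I^k\ni\xi$ are the successive halves of $I$, then $\sup_{I^{k+1}}|q_{I^{k+1}}-q_{I^k}|\lesssim E_{I^k}$. Also $q_{I^k}(\xi)\to a(\xi)$ at $L^2$-Lebesgue points.

Fix $r\in(\gamma,2)$ so close to $\gamma$ that $\delta:=2(r-\gamma)/(2-r)<1/N$. We claim that
$$b_I\lesssim\big\langle\min(|a|^\gamma,\ G^r|a|^{\gamma-r})\big\rangle_I,\tag{3.5}$$
where the minimum is taken to be $0$ when $a=0$.

Let $m=\sup_I|q_I|$. If $m>0$, then
$$|\{\xi\in I:|q_I(\xi)|<\varepsilon m\}|\lesssim\varepsilon^{1/N}|I| .$$
This standard bound follows by Lagrange interpolation at $N$ well separated points of the set. It implies $\langle|q_I|^{-\delta}\rangle_I\lesssim m^{-\delta}$. It also gives $c=c(N)\in(0,1/2)$ such that $|q_I|\ge2cm$ on at least three quarters of $I$.

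If $cm\le2E_I$, then $|a|\lesssim G$ on $I$ by (3.4), and the choice $q=0$ gives (3.5).

If $cm>2E_I$, then (2.2) and Hölder's inequality give
$$b_I\lesssim\langle|a-q_I|^r|q_I|^{\gamma-r}\rangle_I\lesssim E_I^rm^{\gamma-r}.$$
By Chebyshev's inequality, $|a-q_I|\le2E_I<cm$ on at least three quarters of $I$. Thus $cm\le|a|\le2m$ on at least half of $I$. On that set the minimum in (3.5) is $\gtrsim E_I^rm^{\gamma-r}$. This proves (3.5).

By (3.5) and Fubini's theorem,
$$\int_0^1B(t)\frac{dt}t\lesssim\int_{\{a\ne0\}}|a|^\gamma\int_0^\infty\min\Big\{1,\Big(\frac{t\,(a^\sharp)^\gamma}{|a|^\gamma}\Big)^{r/\gamma}\Big\}\frac{dt}{t^2}\,d\xi .$$
Since $r>\gamma$, the inner integral equals $C(a^\sharp)^\gamma/|a|^\gamma$. This proves (3.3), and with it (3.1) and part (a).

**Part (b): sufficiency.** Taylor's formula gives $E_I\le|I|^{N-1}\int_I|a^{(N)}|$. Let $g_n=|a^{(N)}|1_{(n-1,n+2)}$. Since $N\ge1/\gamma$, on $(n,n+1)$ the function $a^\sharp$ is bounded by the Hardy–Littlewood maximal function of $g_n$. We claim that
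$$\int_n^{n+1}(a^\sharp)^\gamma\lesssim\|g_n\|_{L^p}^\gamma .$$
For $p>1$ this follows from the maximal theorem. For $p=1$ and $\gamma<1$ it follows from the weak $(1,1)$ inequality. In the remaining case $p=\gamma=1$ we have $N\ge2$, so $a^\sharp\le\|g_n\|_{L^1}$ on $(n,n+1)$.

Part (a) now gives the stated bound for $\mathcal E(a)$. To obtain (1.2) with $|U|$, use (2.3) on $|\xi-\eta|>1$. On $|\xi-\eta|<1$ use (2.4), (3.1) and $J_0(a)\lesssim\sum_n\|a'\|_{L^1(n,n+1)}^\gamma$.

**Part (b): necessity.** Suppose that $N<1/\gamma$, and choose $s$ with $N<s<1/\gamma$. The numbers $\ell_k=k^{-1/(s\gamma)}$ are summable, so there are disjoint intervals $I_k=(y_k,y_k+\ell_k)$ inside a bounded set. For a nonzero $\chi\ge0$ in $C_c^\infty(0,1)$ put
$$a(\xi)=\sum_k\ell_k^s\,\chi\big((\xi-y_k)/\ell_k\big).$$
Then $a\in C_c^N(\mathbb R)$. For $f(t)=|t|^\gamma$ the integrand of $\mathcal B$ is nonnegative. By scaling, the square $I_k\times I_k$ contributes $c\ell_k^{s\gamma}=c/k$, with $c>0$. Hence $\mathcal B(a;f)=+\infty$.

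Now let $(N,p)=(1,1)$. Take trapezoidal functions $\chi_k$ of height $1$, supported in disjoint intervals $I_k\subset(0,1)$. A jump has infinite $H^{1/2}$ seminorm, so we can make the sides steep enough that $\iint_{I_k\times I_k}|\Delta\chi_k|^2d\nu\ge k^4$. Then $a=\sum k^{-2}\chi_k$ lies in $W^{1,1}$ and $[a]=\infty$. If $f\in C_c^\infty$ equals $t^2$ on $[-1,1]$, then $\mathcal B(a;f)=-[a]^2/(8\pi^2)=-\infty$. ∎

## 4. Proof of Theorem 3

Write $A=\operatorname{Op}(a)$, $P=1_\Lambda$, $Q=1-P$, $T=W_\Lambda(a)$ and $D(f)=D_\Lambda(a;f)$. Let $x\otimes y$ denote the operator $z\mapsto\langle z,y\rangle x$.

We recall two standard identities for a bounded symbol $u$. If $\Lambda$ is a half-line, then in the Fourier representation the commutator $[P,\operatorname{Op}(u)]$ has a kernel of modulus $|\Delta u|/(2\pi|\xi-\eta|)$. Thus, whether finite or not,
$$\|[P,\operatorname{Op}(u)]\|_{S_2}=[u]/(2\pi).\tag{4.1}$$
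For a bounded interval the left side is therefore at most $[u]/\pi$.

If $[u]<\infty$, the convolution kernel $k$ of $\operatorname{Op}(u)$ is locally square integrable away from $0$. Plancherel's theorem gives
$$[u]^2=4\pi^2\int_{x\neq0}|x||k(x)|^2dx .\tag{4.2}$$

The idea is to expand $D(f)$ in a frame of approximate eigenvectors of $A$, and to apply Taylor's formula on each vector.

By mollification and lower semicontinuity of the trace norm, it suffices to prove (1.3) for $f\in C^2$ with $\|f''\|_\infty\le1$. Write
$$f(t)=f(\lambda)+f'(\lambda)(t-\lambda)+g(t,\lambda)(t-\lambda)^2,\tag{4.3}$$
with $g$ continuous. Then $|g|\le\frac12$. Differentiating (4.3) gives
$$|\partial_tg|,\ |\partial_\lambda g|\le2/|t-\lambda|\qquad(t\ne\lambda).\tag{4.4}$$

### 4.1. A kernel estimate

The proof of the next lemma adapts an argument of Nazarov and Peller [NP] for first divided differences.

**Lemma 4.** *Let $\mu_1,\mu_2$ be compactly supported probability measures on $\mathbb R$. The singular values of the integral operator $L^2(\mu_2)\to L^2(\mu_1)$ with kernel $g(t,\lambda)$ satisfy $s_n\le C/n$.*

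*Proof.* Using quantiles, partition an interval containing both supports into $O(n)$ sets $G$. Each set is either a point or an open interval with $(\mu_1+\mu_2)(G)\le1/n$. Choose $t_G\in G$.

On $G\times G'$, replace $g(t,\lambda)$ by $g(t_G,\lambda)$ if $|G|\le|G'|$, and by $g(t,t_{G'})$ otherwise. The new kernel is a sum of one term of the form $1_G(t)h(\lambda)$ for each $G$, and one term of the form $h(t)1_{G'}(\lambda)$ for each $G'$. So it has rank $O(n)$.

The error vanishes if $G$ or $G'$ is a point. Otherwise, by (4.4), it is at most
$$\min\{1,\ 2\min(|G|,|G'|)/\operatorname{dist}(G,G')\}.$$
Fix $G$, and consider the intervals $G'$ with $|G'|\ge|G|$. The $j$th of these on either side of $G$ is at distance at least $(j-1)|G|$ from it. Hence the squared error bounds sum to $O(n)$ over all pairs.

Each product of two of the open intervals has measure at most $n^{-2}$. So the squared Hilbert–Schmidt error is $O(1/n)$. Thus $\sum_{j>Cn}s_j^2\le C/n$. Together with $s_1\le\frac12$, this proves the lemma. ∎

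We use the lemma in the following form. Let $e_1,\dots,e_n$ be part of a Parseval frame, and let $w\in L^2(\Lambda)$, $\lambda_\alpha\in\mathbb R$ and $h_\alpha\in\mathbb C$. Then
$$\Big\|\sum_{\alpha=1}^nh_\alpha\,\big(g(T,\lambda_\alpha)w\big)\otimes e_\alpha\Big\|_{S_1}\lesssim\log(n+1)\,\|w\|\Big(\sum_\alpha|h_\alpha|^2\Big)^{1/2}.\tag{4.5}$$

To see this, normalize $w$ and $(h_\alpha)$ to have norm $1$. Let $\mu_1$ be the spectral measure of $T$ at $w$, and let $\mu_2=\sum|h_\alpha|^2\delta_{\lambda_\alpha}$. The operator in (4.5) is the composition of three maps:

- the contraction sending $z$ to the function $\lambda\mapsto\mu_2(\{\lambda\})^{-1}\sum_{\lambda_\alpha=\lambda}h_\alpha\langle z,e_\alpha\rangle$ in $L^2(\mu_2)$;
- the operator of Lemma 4, which here has rank at most $n$;
- the isometry $F\mapsto F(T)w$ defined on $L^2(\mu_1)$.

This gives (4.5).

### 4.2. A frame

A Whitney decomposition of $\mathbb R\setminus\partial\Lambda$ gives open intervals $\omega$ and real functions $\chi_\omega\in C_c^\infty(\omega)$ such that
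$$\sum_\omega\chi_\omega^2=1\ \text{ off }\partial\Lambda,\qquad|\chi_\omega^{(j)}|\le C_j|\omega|^{-j},\qquad\operatorname{dist}(\omega,\partial\Lambda)\ge|\omega|\in2^{\mathbb Z}.$$
Since $\partial\Lambda$ has at most two points, there are at most $C$ intervals of each length. All these constants are absolute.

For $\alpha=(\omega,n)$ with $n\in\mathbb Z$, put
$$\xi_\alpha=2\pi n/|\omega|,\qquad e_\alpha(x)=|\omega|^{-1/2}\chi_\omega(x)e^{i\xi_\alpha x},\qquad I_\alpha=[\xi_\alpha,\xi_\alpha+2\pi/|\omega|).$$
Fourier series on $\omega$ give $\sum_ne_\alpha\otimes e_\alpha=\chi_\omega^2$. So the vectors with $\omega\subset\Lambda$ form a Parseval frame of $L^2(\Lambda)$, and we reserve the index $\alpha$ for these. The remaining vectors, indexed by $\beta=(\omega',n')$, form a Parseval frame of $L^2(\mathbb R\setminus\Lambda)$.

The intervals $I_\alpha$ belong to the dyadic grid $\mathcal D$, scaled by $2\pi$. Each $I\in\mathcal D$ occurs as $I_\alpha$ at most $C$ times. Put $\lambda_\alpha=\langle a\rangle_{I_\alpha}$.

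**Lemma 5.** *There are numbers $\sigma_I$, independent of $\Lambda$, such that*
$$\|(A-\lambda_\alpha)^2e_\alpha\|\lesssim\sigma_{I_\alpha}^2,\qquad\sum_{I\in\mathcal D}\sigma_I^2\lesssim[a]^2 .$$

*Proof.* Write $I^{(m)}=I+m|I|$ and put
$$\sigma_I=\sum_{m\in\mathbb Z}(1+|m|)^{-3}\big\langle|a-\langle a\rangle_I|^4\big\rangle_{I^{(m)}}^{1/4}.$$
The first inequality holds because $|\hat e_\alpha|^2\lesssim|I_\alpha|^{-1}(1+|m|)^{-12}$ on $I_\alpha^{(m)}$.

For the second, let $\delta_I^2=|I|^{-2}\iint_{3I\times3I}|\Delta a|^2d\xi\,d\eta$. Summing under the integral sign gives $\sum_I\delta_I^2\lesssim[a]^2$. The mean of $a$ over $I$ differs by at most $C\delta_I$ from its mean over either half of $I$, and from its mean over either neighbour of $I$.

Expanding $a-\langle a\rangle_I$ in dyadic martingale differences, and using $\ell^2\subset\ell^4$, we get
$$o_I:=\big\langle|a-\langle a\rangle_I|^4\big\rangle_I^{1/4}\lesssim\sum_{j\ge0}2^{-j/4}\Big(\sum_{I'\in\mathcal D,\ I'\subset I,\ |I'|=2^{-j}|I|}\delta_{I'}^2\Big)^{1/2}.$$
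Minkowski's inequality gives $\|(o_I)\|_{\ell^2(\mathcal D)}\lesssim[a]$.

The fourth root in the $m$th term of $\sigma_I$ is at most $o_{I^{(m)}}+C\sum_{|j|\le|m|}\delta_{I^{(j)}}$. Its $\ell^2(\mathcal D)$ norm is therefore $\lesssim(1+|m|)[a]$. Summing in $m$ completes the proof. ∎

### 4.3. The trace norm estimate

The map $f\mapsto D(f)$ annihilates affine functions. On $L^2(\Lambda)$ we have $(T-\lambda)^2=P(A-\lambda)^2P-PAQAP$. By (4.3) and Lemma 5,
$$D(f)e_\alpha=y_\alpha-g(T,\lambda_\alpha)PAQAe_\alpha,\qquad\|y_\alpha\|\lesssim\sigma_{I_\alpha}^2 .$$
Put $w_\beta=PAe_\beta$ and $h_{\beta\alpha}=\langle Ae_\alpha,e_\beta\rangle$, so that $PAQAe_\alpha=\sum_\beta h_{\beta\alpha}w_\beta$.

We have $D(f)=\sum_\alpha(D(f)e_\alpha)\otimes e_\alpha$ in the strong sense, and $\sum\|y_\alpha\|\lesssim[a]^2$. It therefore suffices to prove
$$\sum_\beta\Big\|\sum_\alpha h_{\beta\alpha}\,\big(g(T,\lambda_\alpha)w_\beta\big)\otimes e_\alpha\Big\|_{S_1}\lesssim[a]^2,\tag{4.6}$$
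uniformly over finite sets of indices $\alpha$.

Let $k$ be the convolution kernel of $A$, and put $\epsilon(L)^2=L\int_{|x|\ge L}|k|^2$. By (4.2),
$$\sum_{L\in2^{\mathbb Z}}\epsilon(L)^2\lesssim[a]^2 .$$
Fix $\omega\subset\Lambda$ and $\omega'\subset\mathbb R\setminus\Lambda$, and let $\ell\le L$ be their two lengths in increasing order. For the moment, $\alpha$ and $\beta$ range only over the indices belonging to $\omega$ and $\omega'$. First,
$$\sum_\beta\|w_\beta\|^2=\|PA\chi_{\omega'}\|_{S_2}^2\le\epsilon(|\omega'|)^2 .\tag{4.7}$$

Next, the numbers $h_{\beta\alpha}$ are the normalized Fourier coefficients on $\omega'\times\omega$ of
$$K(x,y)=\chi_{\omega'}(x)k(x-y)\chi_\omega(y).$$
The derivative $\partial_x+\partial_y$ annihilates $k(x-y)$ in the sense of distributions. Apply Parseval's identity to $K$ and to $(\partial_x+\partial_y)K$. Since $\operatorname{dist}(\omega,\omega')\ge L$, we obtain
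$$\sum_{\alpha,\beta}(1+\ell^2|\xi_\alpha-\xi_\beta|^2)|h_{\beta\alpha}|^2\lesssim\iint_{\omega'\times\omega}|k(x-y)|^2dx\,dy\le\frac\ell L\,\epsilon(L)^2 .\tag{4.8}$$

For fixed $\beta$, split the indices $\alpha$ into the blocks $m\le\ell(\xi_\alpha-\xi_\beta)<m+1$, $m\in\mathbb Z$. Each block has at most $2L/\ell$ elements. Apply (4.5) to each block, and then the Cauchy–Schwarz inequality in $m$:
$$\Big\|\sum_\alpha h_{\beta\alpha}\big(g(T,\lambda_\alpha)w_\beta\big)\otimes e_\alpha\Big\|_{S_1}\lesssim\log\frac{2L}\ell\ \|w_\beta\|\Big(\sum_\alpha(1+\ell^2|\xi_\alpha-\xi_\beta|^2)|h_{\beta\alpha}|^2\Big)^{1/2}.$$

Now sum over $\beta$, using Cauchy–Schwarz, (4.7) and (4.8). The pair $(\omega,\omega')$ contributes to (4.6) at most
$$C\Big(\frac\ell L\Big)^{1/2}\log\frac{2L}\ell\ \big(\epsilon(|\omega|)^2+\epsilon(|\omega'|)^2\big).$$
There are boundedly many intervals of each dyadic length, and $\sum_{j\ge0}(j+1)2^{-j/2}<\infty$. Summing over all pairs proves (4.6), and hence (1.3).

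### 4.4. The trace formulas

Let first $f(t)=t^m$. The half-line formula is Widom's theorem. For any $\Lambda$, induction on $m$ gives
$$-D(t^m)=\sum_{j=1}^{m-1}T^{m-1-j}PAQA^jP .$$
For $\Lambda=(0,L)$, split $Q=1_{(-\infty,0)}+1_{(L,\infty)}$.

By (4.1), the operators $1_{\mathbb R_+}A1_{(-\infty,0)}A^j1_{\mathbb R_+}$ are trace class. As $L\to\infty$, the operators $P$ and $T$ converge strongly to their half-line versions. So the first part of $Q$ contributes $\mathcal B(a;t^m)+o(1)$ to $\operatorname{tr}D(t^m)$.

The antiunitary map $u(x)\mapsto\overline{u(L-x)}$ commutes with $A$ and $P$, and it exchanges the two parts of $Q$. So the second part contributes the complex conjugate. Since $\mathcal B(a;t^m)$ is real, (1.1) holds for polynomials.

Now let $f''\in L^\infty$. Choose polynomials $f_n\to f$ uniformly on $[-\|a\|_\infty,\|a\|_\infty]$, with $f_n''$ uniformly bounded there. Let $\varepsilon_n$ be the uniform error. Taylor's formula and Lemma 5 give
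$$|\langle D(f-f_n)e_\alpha,e_\alpha\rangle|\le C_f\|(A-\lambda_\alpha)e_\alpha\|^2\le C_f'\,\sigma_{I_\alpha}^2 .$$
The left side is also at most $2\varepsilon_n$. Therefore
$$\sup_\Lambda|\operatorname{tr}D_\Lambda(a;f-f_n)|\le C_f''\sum_{I\in\mathcal D}\min(\varepsilon_n,\sigma_I^2)\to0 .$$
Also $\mathcal B(a;f_n)\to\mathcal B(a;f)$ by dominated convergence. This proves (1.1).

### 4.5. The converse

The assumed bound is preserved under translations of $f$ and under averaging. So it holds for every mollification $f_\varepsilon$ of $f$.

Take $a=\lambda+\delta b$, with $b\in C_c^\infty$ real and nonzero. Formula (1.1) applies to $f_\varepsilon$, since only its values on a compact interval matter. Hence $|\mathcal B(a;f_\varepsilon)|\le K\delta^2[b]^2$. On the other hand,
$$\delta^{-2}\mathcal B(a;f_\varepsilon)\to-f_\varepsilon''(\lambda)[b]^2/(16\pi^2)\qquad(\delta\to0).$$
Thus $\|f_\varepsilon''\|_\infty\le16\pi^2K$. Let $\varepsilon\to0$. ∎

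## 5. Theorem 1(b): sufficiency

Let $\psi(t)=\operatorname{arsinh}t$, so that $\psi'(t)=(1+t^2)^{-1/2}$. The main step is the following estimate, in which large values of $a$ count only logarithmically.

**Proposition 6.** *If $a$ is bounded, $[a]<\infty$, and $F\in C^2$ is supported in $[-2,2]$, then*
$$\|D_\Lambda(a;F)\|_{S_1}\le C\|F\|_{C^2}[\psi(a)]^2$$
*with an absolute constant $C$.*

In this section we identify a symbol with its Fourier multiplier.

**Lemma 7.** *Let $h$ be real and bounded, with $[h]<\infty$. Let $\Pi$ be the orthogonal projection onto $\operatorname{Op}(e^h)L^2(\Lambda)$. Then $\|\Pi-P\|_{S_2}\le C[h]$ with an absolute constant $C$.*

*Proof.* Suppose first that $\Lambda$ is a half-line. After a translation, the Fourier image of $L^2(\Lambda)$ is the Hardy space of a half-plane.

Let $\tilde h$ be the conjugate function of $h$. Its increments $\tilde h(\cdot+t)-\tilde h$ are the Hilbert transforms of those of $h$, so $[\tilde h]=[h]$. For the appropriate sign, the outer function $e^{h\pm i\tilde h}$ is invertible in $H^\infty$. Its multiplier therefore maps $L^2(\Lambda)$ onto itself. Hence $\Pi=vP\bar v$, where $v=e^{\mp i\tilde h}$ is unimodular. By (4.1),
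$$\|\Pi-P\|_{S_2}=[v]/(2\pi)\le[h]/(2\pi).$$

Now write a bounded $\Lambda$ as the intersection of two half-lines. Let $P_j,\Pi_j$, $j=1,2$, be the corresponding projections, and put $Q_j=1-P_j$ and $q_j=1-\Pi_j$. Then $Q=Q_1+Q_2$ and $Q_1Q_2=0$. By the first case, $\|q_j-Q_j\|_{S_2}\lesssim[h]$, and hence $\|q_1q_2\|_{S_2}\lesssim[h]$.

Define $X:\operatorname{ran}q_1\oplus\operatorname{ran}q_2\to L^2(\mathbb R)$ by $X(x,y)=x+y$, and let $X=V|X|$ be its polar decomposition. Then $XX^*=q_1+q_2$. Also $VV^*=1-\Pi$, because $\operatorname{ran}\Pi=\operatorname{ran}\Pi_1\cap\operatorname{ran}\Pi_2$. Thus
$$\|q_1+q_2-(1-\Pi)\|_{S_2}=\|V(X^*X-1)V^*\|_{S_2}\le\sqrt2\,\|q_1q_2\|_{S_2}.$$
The triangle inequality finishes the proof. ∎

*Proof of Proposition 6.* Put $\tau=[\psi(a)]$.

**Step 1: the resolvent.** Let $r(t)=(t-i)^{-1}$. We show that $\|D(r)\|_{S_1}\lesssim\tau^2$.

Put $\rho=|a-i|^{-1/2}\le1$ and $u=(a-i)/|a-i|$. Each of $\rho$, $\log\rho$ and $u$ is obtained by composing $a$ with a function whose derivative is $O(\psi')$. So each has seminorm $\lesssim\tau$.

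Let $\Pi$ be the orthogonal projection onto $\rho^{-1}L^2(\Lambda)$. Lemma 7 and (4.1) give
$$\|[\Pi,u]\|_{S_2}+\|(1-\Pi)\rho P\|_{S_2}\lesssim\tau .\tag{5.1}$$

Put $R_0=P\rho\Pi\bar u\Pi\rho P$. Since $r(a)=\rho\bar u\rho$,
$$W_\Lambda(r(a))-R_0=P\rho\big[(1-\Pi)\bar u\Pi+\Pi\bar u(1-\Pi)+(1-\Pi)\bar u(1-\Pi)\big]\rho P .$$
Each term contains two Hilbert–Schmidt factors controlled by (5.1). So this operator has trace norm $\lesssim\tau^2$.

It remains to compare $R_0$ with $r(T)$. The map $Y=\rho|_{\operatorname{ran}\Pi}$ is a bijective contraction onto $L^2(\Lambda)$. Let $Z=\Pi u\Pi$, acting on $\operatorname{ran}\Pi$. Then $Z=Y^*(T-i)Y$. So $Z$ is an invertible contraction, and
$$r(T)-R_0=Y(Z^{-1}-Z^*)Y^*=Y\big((Z^*Z)^{-1}-1\big)Z^*Y^* .$$
By (5.1),
$$\kappa:=\operatorname{tr}(1-Z^*Z)=\|(1-\Pi)u\Pi\|_{S_2}^2\lesssim\tau^2 .$$

Split $(Z^*Z)^{-1}-1$ using the spectral projections of $Z^*Z$ on $[0,\frac12)$ and $[\frac12,1]$. This gives $r(T)-R_0=X_1+X_2$ with
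$$\operatorname{rank}X_1\le2\kappa,\qquad\|X_2\|_{S_1}\le2\kappa,\qquad\|X_2\|\le1 .$$
Both $r(T)$ and $R_0$ are contractions, so $\|X_1\|\le3$. Thus $\|r(T)-R_0\|_{S_1}\le8\kappa$, as required.

**Step 2: a fixed smooth function.** Direct expansion gives the product rule
$$D(f_1f_2)=D(f_1)f_2(T)+W_\Lambda(f_1(a))D(f_2)-Pf_1(A)Qf_2(A)P .\tag{5.2}$$
By (4.1), the last term has trace norm $\lesssim[f_1(a)][f_2(a)]$.

The Cayley transform $c=1+2ir$ is unimodular on $\mathbb R$, and $[c(a)^n]\lesssim|n|\tau$. Step 1, induction using (5.2), and taking adjoints give
$$\|D(c^n)\|_{S_1}\lesssim n^2\tau^2\qquad(n\in\mathbb Z).$$
Every $\zeta\in C_c^\infty(\mathbb R)$ is a Fourier series in $c$ with rapidly decreasing coefficients. Hence $\|D(\zeta)\|_{S_1}\le C_\zeta\tau^2$.

**Step 3: two derivatives.** Assume $\|F\|_{C^2}\le1$. Fix real $\zeta,\vartheta\in C_c^\infty$ with $\zeta=1$ on $[-2,2]$ and $\vartheta(t)=t$ on $\operatorname{supp}\zeta$. Then $F=\zeta\cdot(F\circ\vartheta)$ and $[\zeta(a)]+[\vartheta(a)]\lesssim\tau$. By (5.2) and Step 2, it suffices to estimate
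$$D(F\circ\vartheta)=\big[F(\vartheta(T))-F\big(W_\Lambda(\vartheta(a))\big)\big]+D_\Lambda(\vartheta(a);F).$$

By Theorem 3, the last term has trace norm $\lesssim\tau^2$. By Fourier inversion and Duhamel's formula, the bracket has trace norm at most
$$C\|D(\vartheta)\|_{S_1}\int|s\hat F(s)|\,ds .$$
The integral is $\lesssim\|F\|_{H^2}\lesssim1$, and $\|D(\vartheta)\|_{S_1}\lesssim\tau^2$ by Step 2. ∎

**Proof of sufficiency.** Let $a$ be bounded with $\mathcal E(a)<\infty$. Then $[a]<\infty$ by (2.1). Let $\|f\|_\gamma\le1$. A smooth dyadic partition of unity on $\mathbb R\setminus\{0\}$ gives
$$f=\sum_{k\in\mathbb Z}f_k,\qquad f_k(t)=2^{k\gamma}F_k(2^{-k}t),$$
where $F_k$ is supported in $\{\frac12\le|t|\le2\}$ and $\|F_k\|_{C^2}\lesssim1$. The series converges locally uniformly on $\mathbb R$.

By Minkowski's inequality, for $t<s$,
$$\begin{aligned}\Big(\sum_k2^{k\gamma}|\psi(2^{-k}s)-\psi(2^{-k}t)|^2\Big)^{1/2}&\le\int_t^s\Big(\sum_k\frac{2^{k\gamma}}{4^k+y^2}\Big)^{1/2}dy\\&\lesssim\int_t^s|y|^{\gamma/2-1}dy\lesssim\phi(s)-\phi(t).\end{aligned}$$
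Since $D_\Lambda(a;f_k)=2^{k\gamma}D_\Lambda(2^{-k}a;F_k)$, Proposition 6 yields
$$\sum_k\sup_\Lambda\|D_\Lambda(a;f_k)\|_{S_1}\lesssim\sum_k2^{k\gamma}[\psi(2^{-k}a)]^2\lesssim\mathcal E(a).\tag{5.3}$$
This proves the upper bound, uniformly in $\Lambda$.

By Theorem 3, each $f_k$ satisfies (1.1). The bound (5.3) allows us to sum the traces over $k$, and to interchange this sum with the limit $L\to\infty$. The partial sums of $\sum f_k$ are bounded in $\mathcal F_\gamma$. So (2.3), (2.4) and dominated convergence give $\sum_k\mathcal B(a;f_k)=\mathcal B(a;f)$. Thus (1.1) holds for $f$. ∎

## 6. Theorem 1(b): necessity and the lower bound

Let $\Lambda=\mathbb R_+$, and suppose that $D(f)\in S_1$ for all $f\in\mathcal F_\gamma$. By the closed graph theorem,
$$K:=\sup_{\|f\|_\gamma\le1}\|D(f)\|_{S_1}<\infty .$$
We show that $\mathcal E(a)\lesssim K$.

Fix a real odd function $G\in C_c^\infty(\mathbb R\setminus\{0\})$ that is nondecreasing on $[-2,2]$ and equals $t$ on $[\frac12,2]$. Put $G_k(t)=G(2^{-k}t)$.

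If $1\le s<2$ and $|t|\le s$, then
$$G(s)-G(t)\ge\min(s-t,\tfrac12)\ge(s-t)/8 .$$
By scaling, symmetry and (2.1), for all real $s,t$,
$$|\phi(s)-\phi(t)|^2\lesssim\sum_k2^{k\gamma}|G_k(s)-G_k(t)|^2 .\tag{6.1}$$

Let $H_k=QG_k(A)P$. The product rule (5.2) with $f_1=f_2=G_k$ can be written as
$$H_k^*H_k+D(G_k)^2=D(G_k)G_k(T)+G_k(T)D(G_k)-D(G_k^2).$$
Take traces, use $D(G_k)^2\ge0$, and apply (4.1):
$$\frac{[G_k(a)]^2}{8\pi^2}=\|H_k\|_{S_2}^2\le2\operatorname{tr}\big(G_k(T)D(G_k)\big)-\operatorname{tr}D(G_k^2).\tag{6.2}$$

Let $\varepsilon_k$, $|k|\le n$, be independent uniform random signs. With sums over $|k|\le n$, put
$$g_\varepsilon=\sum\varepsilon_kG_k,\qquad f_\varepsilon=\sum\varepsilon_k2^{k\gamma}G_k,\qquad f_*=\sum2^{k\gamma}G_k^2 .$$
The supports of the $G_k$ have bounded overlap. Hence $\|g_\varepsilon\|_\infty+\|f_\varepsilon\|_\gamma+\|f_*\|_\gamma\lesssim1$, uniformly in $n$ and in the signs.

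Multiply (6.2) by $2^{k\gamma}$ and sum:
$$\frac1{8\pi^2}\sum_{|k|\le n}2^{k\gamma}[G_k(a)]^2\le2\,\mathbb E\operatorname{tr}\big(g_\varepsilon(T)D(f_\varepsilon)\big)-\operatorname{tr}D(f_*)\lesssim K .$$
Let $n\to\infty$ and use (6.1). This gives $\mathcal E(a)\lesssim K$ and completes the proof of Theorem 1. ∎
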